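\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\pare}[1]{\left( {#1} \right)}
\newcommand{\cro}[1]{\left[ {#1} \right]}
\newcommand{\acc}[1]{\left\{ {#1} \right\}}
\newcommand{\nor}[1]{\left\| {#1} \right\|}
\newcommand{\bra}[1]{\langle {#1} \rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}
\title{\textsc{A short proof of the large deviations for self-intersection local times of stable random walks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $l_T$ be the local time of a symmetric $\alpha$-stable random walk on $\Z^d$, and let $I_T=\sum_x l_T(x)^q$. For $q(d-\alpha)\geq d$, Laurent \cite{Laurent} found the logarithmic asymptotics of $P[I_T\geq b_T^q]$ in the whole range $T^{1/q}\ll b_T\ll T$. His proof uses an isomorphism theorem, Gaussian concentration on a large torus and heat kernel estimates. We give a short proof which uses none of these. The upper bound comes from one Feynman--Kac supermartingale, whose potential is updated as the walk moves. It gives $E[e^{\gamma\nor{l_T}_q}]\leq e^{CT^{1/q}}$ for all $T>0$ and all $\gamma$ below the best Sobolev constant.
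\end{abstract}

\section{Introduction}

Consider a continuous time random walk $(X_t,t\geq0)$ on $\Z^d$, started at the origin, which takes steps of law $\mu$ at rate $1$. Its generator is
$$Af(x)=\sum_{y\in\Z^d}\mu(y-x)(f(y)-f(x)).$$
We fix $\alpha\in\,]0,2]$ and work under the hypothesis of \cite{Laurent}.

\paragraph{Assumption 1:}
\begin{itemize}
\item There are $c_1,c_2>0$ such that $c_1|z|^{-d-\alpha}\leq\mu(z)\leq c_2|z|^{-d-\alpha}$ for all $z\neq0$.
\item $\mu(z)=\mu(-z)$ for all $z$.
\end{itemize}
For a real number $q>1$, the local time and the $q$-fold self-intersection local time (SILT) are
$$l_T(x)=\int_0^T\delta_x(X_s)\,ds\qquad\text{and}\qquad I_T=\sum_{x\in\Z^d}l_T(x)^q=\nor{l_T}_q^q .$$

For a transient walk, $I_T$ is typically of order $T$, and it never exceeds $T^q$. The question is how unlikely the intermediate values are. Heuristically, the walk reaches $\nor{l_T}_q\approx b_T$ by spending a time $b_TR^{d-d/q}$ in a ball of radius $R$, at an exponential cost of order $b_TR^{d-d/q-\alpha}$. Large balls are cheapest when $q(d-\alpha)<d$ (subcritical case), and bounded balls are cheapest when $q(d-\alpha)>d$ (supercritical case). When $q(d-\alpha)=d$ (critical case), all radii have a comparable cost. In the last two cases, which are our subject, the expected speed is $b_T$.

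The hard part of such results is the upper bound. The available techniques are compared in K\"onig's survey \cite{Konig}, and the works closest to ours are the following.
\begin{itemize}
\item Asselah \cite{Asselah} treats $q=2$ and $d\geq5$ for a discrete time nearest neighbour walk, by surgery on paths. He works at the scale of the mean, which we do not consider.
\item Chen and M\"orters \cite{ChenMorters} treat the mutual intersections of independent walks in supercritical dimensions, by computing high moments.
\item Castell \cite{Castell} solves the critical case for the simple random walk. She folds the walk onto a torus, kills it at an exponential time, passes to a Gaussian field through Eisenbaum's isomorphism theorem, and applies Gaussian concentration.
\item Laurent \cite{Laurent} carries this method over to the critical and supercritical cases under Assumption 1. He needs the heat kernel bounds of Bass and Levin \cite{BassLevin} to return from the torus to $\Z^d$, and a theorem of Varopoulos \cite{Varopoulos} to show that the critical constant is not degenerate.
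\item The same Gaussian method settles the subcritical case, in \cite{LaurentEJP} and \cite{CLM}.
\end{itemize}
This article gives a new proof of the results of \cite{Laurent}. The only probabilistic tools it takes for granted are the compensation formula for a Poisson process and the ergodic theorem for finite Markov chains.

\paragraph{Main results}$ $

We write $\bra{\cdot,\cdot}$ for the scalar product of $\ell^2(\Z^d)$ and $p'$ for the conjugate exponent of $p$. Let $G(x,y)=\int_0^\infty P_x[X_t=y]\,dt$ be the Green function, and let
$$\EE(f)=\bra{f,-Af}=\frac12\sum_{x,y}\mu(y-x)(f(y)-f(x))^2$$
be the Dirichlet form. Set
\begin{align*}
\rho(q)&=\sup\acc{\bra{g,Gg}\,;\ g\text{ finitely supported},\ \nor{g}_{(2q)'}=1},\\
\kappa(q)&=\inf\acc{\EE(f)/\nor{f}_{2q}^2\,;\ \nor{f}_2=1}.
\end{align*}

\begin{prop}[Laurent]\label{constants}
Suppose that Assumption 1 holds and that $q(d-\alpha)\geq d$. Then $0<\kappa(q)<\infty$ and $\kappa(q)=1/\rho(q)$.
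\end{prop}

\begin{theo}[Laurent]\label{main}
Suppose that Assumption 1 holds and that $q(d-\alpha)\geq d$. If $T^{1/q}\ll b_T\ll T$, then
$$\lim_{T\to\infty}\frac1{b_T}\log P\cro{I_T\geq b_T^q}=-\frac1{\rho(q)}.$$
\end{theo}

We obtain the upper bound from an exponential moment inequality which holds at every time (Theorem \ref{upper}). The proof also shows that Assumption 1 can be replaced by the symmetry of $\mu$ and the positivity of $\kappa(q)$; see the remark in Section \ref{end}.

\paragraph{Sketch of the proof}$ $

Let $\theta<\kappa(q)$. For a fixed potential $V\geq0$ with $\nor{V}_{q'}\leq\theta$, a Neumann series gives a solution $u_V\geq1$ of $Au+Vu=0$. Then $u_V(X_t)\exp\int_0^tV(X_s)ds$ is a martingale, so that $E[e^{\bra{V,l_T}}]\leq u_V(0)$. Since $\theta\nor{l_T}_q$ is the supremum of $\bra{V,l_T}$ over such $V$, the difficulty is that the best potential depends on the path.

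We let the potential follow the path. Differentiating the norm gives
$$\theta\nor{l_T}_q=\int_0^TV_t(X_t)\,dt,\qquad\text{where}\quad V_t=\theta\pare{\frac{l_t}{\nor{l_t}_q}}^{q-1}\quad\text{and}\quad\nor{V_t}_{q'}=\theta .$$
Using $u_{V_t}$ in place of $u_V$ creates an error term, the time derivative of $\log u_{V_t}$. But $u_V$ is increasing in $V$, and $V_t$ can increase only at the site $X_t$, where its relative speed is at most $(q-1)/l_t(X_t)$. So the error is a small fraction of $V_t(X_t)$ whenever the local time at the current site is large. To have this at all times we add a large constant to the local times, which costs only $O(T^{1/q})$ in the exponent.

Several ingredients are borrowed. Martingales built on positive test functions are those of Donsker and Varadhan \cite{DV}, and so is the change of measure in the lower bound. The function $u_V$ is the gauge function of Schr\"odinger theory \cite{ChungZhao}. Its Neumann series is standard; see \cite{Zhu} for a recent use in deviation bounds for a fixed potential. Test functions depending on the current occupation measure are familiar from self-interacting diffusions \cite{BLR}, and following the gradient of a norm at the running sum is the principle of the $p$-norm algorithms of online learning \cite{GLS}. The duality between $\kappa(q)$ and $\rho(q)$ is a form of the arguments of \cite{ChenMorters,Laurent,CLM}. The positivity of $\kappa(q)$ is proved by a lattice version of an estimate of Savin and Valdinoci \cite[Lemma A.1]{SV}, applied pointwise as in a proof of the fractional Sobolev inequality attributed to Brezis. What is new, to our knowledge, is the supermartingale of Section \ref{secupper}.

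\medskip
Section \ref{secgreen} constructs $u_V$. Sections \ref{secupper} and \ref{seclower} prove the upper and lower bounds, both with the constant $\kappa(q)$. Section \ref{end} shows that this constant is positive and equals $1/\rho(q)$.

\section{The Green function and its perturbations}\label{secgreen}

From now on we write $\kappa=\kappa(q)$ and $\rho=\rho(q)$. The operator $-A$ is bounded, self-adjoint and nonnegative on $\ell^2$, and by homogeneity
\begin{equation}\label{sobolev}
\kappa\nor{f}_{2q}^2\leq\EE(f)\qquad\text{for all }f\in\ell^2 .
\end{equation}
Both sides are continuous on $\ell^2$, and $\EE(|f|)\leq\EE(f)$. Hence the infimum defining $\kappa$ may be restricted to nonnegative, finitely supported functions. For $\lambda>0$, the resolvent $R_\lambda=(\lambda-A)^{-1}$ has kernel $\int_0^\infty e^{-\lambda t}P_x[X_t=y]\,dt$, which increases to $G(x,y)$ as $\lambda\downarrow0$.

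In this section we suppose that $\kappa>0$. This will be checked independently in Proposition \ref{positive}.

\begin{lemma}\label{green}
For all $g\in\ell^{(2q)'}$, we have $\nor{Gg}_{2q}\leq\kappa^{-1}\nor{g}_{(2q)'}$ and $AGg=-g$.
\end{lemma}

\begin{proof}
Since $|Gg|\leq G|g|$ and $G$ is linear, we may take $g\geq0$. As $(2q)'<2$, both $g$ and $f=R_\lambda g$ belong to $\ell^2$. By (\ref{sobolev}) and H\"older's inequality,
$$\kappa\nor{f}_{2q}^2\leq\bra{f,(\lambda-A)f}=\bra{f,g}\leq\nor{f}_{2q}\nor{g}_{(2q)'}.$$
Thus $\nor{R_\lambda g}_{2q}\leq\kappa^{-1}\nor{g}_{(2q)'}$, and the first claim follows by monotone convergence. In particular $Gg$ is bounded, so we can let $\lambda\downarrow0$ pointwise in $(\lambda-A)R_\lambda g=g$.
\end{proof}

For $0<\theta<\kappa$, let $\VV_\theta$ be the set of finitely supported functions $V\geq0$ with $\nor{V}_{q'}\leq\theta$. For $V\in\VV_\theta$, put $K_Vf=G(Vf)$. Since $\frac1{(2q)'}=\frac1{q'}+\frac1{2q}$, H\"older's inequality gives $\nor{Vf}_{(2q)'}\leq\theta\nor{f}_{2q}$. By Lemma \ref{green}, the norm of $K_V$ on $\ell^{2q}$ is therefore at most $\theta/\kappa<1$. We can then define
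$$G_V=(I-K_V)^{-1}G=\sum_{n\geq0}K_V^nG\qquad\text{and}\qquad u_V(x)=1+\sum_yG_V(x,y)V(y),$$
where $G_V(x,y)=(G_V\delta_y)(x)$.

\begin{lemma}\label{gauge}
Let $V,W\in\VV_\theta$ and $x\in\Z^d$. Then:
\begin{enumerate}
\item $0\leq G_V(x,y)\leq\dfrac1{\kappa-\theta}$ for all $y$, and $1\leq u_V(x)\leq1+\dfrac{\nor{V}_1}{\kappa-\theta}$.
\item $Au_V=-Vu_V$.
\item $u_W(x)-u_V(x)=\sum\limits_yG_V(x,y)\,(W(y)-V(y))\,u_W(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Each term of the series has a nonnegative kernel, and
$$G_V(x,y)\leq\nor{G_V\delta_y}_{2q}\leq\sum_{n\geq0}\pare{\frac\theta\kappa}^n\frac1\kappa=\frac1{\kappa-\theta}.$$
The bounds on $u_V$ follow.
\item By definition, $(I-K_V)(u_V-1)$ is the image of the function $V$ under $G$. This reads $u_V=1+G(Vu_V)$, and we apply Lemma \ref{green}.
\item Subtracting the identities $u_W=1+G(Wu_W)$ and $u_V=1+G(Vu_V)$, we get
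$$(I-K_V)(u_W-u_V)=G\big((W-V)u_W\big).$$
Since $u_W-u_V\in\ell^{2q}$, we may apply $(I-K_V)^{-1}$ to both sides.\qedhere
\end{enumerate}
\end{proof}

\section{Upper bound}\label{secupper}

\begin{theo}\label{upper}
Let $\mu$ be symmetric, $q>1$ and $0<\gamma<\kappa$. There is a constant $C$, depending only on $q$, $\kappa$ and $\gamma$, such that for all $T>0$,
$$E\cro{\exp\pare{\gamma\nor{l_T}_q}}\leq\exp\pare{CT^{1/q}}.$$
\end{theo}

Throughout this section $T$ is fixed, $t$ ranges over $[0,T]$, and a dot denotes a derivative in time. For a function $w_t(x)$, the notation $\dot w_t(X_t)$ means that we differentiate at fixed $x$ and then put $x=X_t$.

\subsection{Step 1: test functions depending on the past}

The following form of Dynkin's formula is classical.

\begin{lemma}\label{dynkin}
For each $x\in\Z^d$, let $(w_t(x),\,t\leq T)$ be a process adapted to the filtration of the walk, with Lipschitz paths. Suppose that $|w_t(x)|$ is bounded by a deterministic constant, uniformly in $t$ and $x$, and that
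$$\dot w_t(X_t)+Aw_t(X_t)\leq0$$
whenever $t\in\,]0,T[$ is not a jump time. Then $E[w_T(X_T)]\leq E[w_0(0)]$.
\end{lemma}

\begin{proof}
Integrating between consecutive jumps, we find
\begin{align*}
w_T(X_T)-w_0(0)&=\sum_{0<t\leq T}\big(w_t(X_t)-w_t(X_{t-})\big)+\int_0^T\dot w_t(X_t)\,dt\\
&\leq\sum_{0<t\leq T}\big(w_t(X_t)-w_t(X_{t-})\big)-\int_0^TAw_t(X_t)\,dt .
\end{align*}
The steps $(t,z)$ of the walk form a Poisson process with intensity $dt\,\mu(dz)$. For a bounded predictable $H$, the compensation formula \cite[Chapter XII, \S1]{RY} states that
$$E\sum_{(t,z),\ t\leq T}H_t(z)=E\int_0^T\sum_z\mu(z)H_t(z)\,dt .$$
We take $H_t(z)=w_t(X_{t-}+z)-w_t(X_{t-})$, which is predictable because $w$ is adapted and continuous in time. This shows that our upper bound for $w_T(X_T)-w_0(0)$ has mean zero.
\end{proof}

\subsection{Step 2: a potential which follows the local time}

Fix $0<\theta<\kappa$ and $L>0$. We define
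$$m_t(x)=l_t(x)+L,\qquad N_t=\Big(T+\sum_x\big(m_t(x)^q-L^q\big)\Big)^{1/q},$$
$$V_t(x)=\theta\,\frac{m_t(x)^{q-1}-L^{q-1}}{N_t^{q-1}} .$$
Thus $N_t\geq N_0=T^{1/q}$ and $V_0=0$, and $V_t$ vanishes outside the finite set of sites visited before time $T$. The maps $s\mapsto(s+L)^q$ and $s\mapsto(s+L)^{q-1}$ are smooth on $[0,T]$, and $\sum_xl_t(x)=t$. Consequently $N_t$ and $\nor{V_t}_1$ are bounded by deterministic constants. Moreover $N_t$ and $V_t(x)$ are Lipschitz in $t$, and differentiable between jumps.

\begin{lemma}\label{potential}
Let $c=\theta L^{q-1}T^{1/q-1}$.
\begin{enumerate}
\item For all $t$, we have $N_t\geq\nor{l_t}_q$ and $V_t\in\VV_\theta$.
\item Between jumps, $V_t(X_t)\geq\theta\dot N_t-c$.
\item Between jumps, $\dot V_t(X_t)\leq\dfrac{\theta(q-1)}L\,\dot N_t$, and $\dot V_t(y)\leq0$ for all $y\neq X_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item We use twice the inequality $(a-b)^r\leq a^r-b^r$, valid for $a\geq b\geq0$ and $r\geq1$. With $r=q$ and with $r=q'$, it gives
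$$l_t(x)^q\leq m_t(x)^q-L^q\qquad\text{and}\qquad\big(m_t(x)^{q-1}-L^{q-1}\big)^{q'}\leq m_t(x)^q-L^q .$$
Summing over $x$, we obtain $\nor{l_t}_q^q\leq N_t^q$ and $\nor{V_t}_{q'}^{q'}\leq\theta^{q'}$.
\item Only the coordinate $m_t(X_t)$ moves, and it does so at unit speed. Hence
\begin{equation}\label{Ndot}
\dot N_t=\frac{m_t(X_t)^{q-1}}{N_t^{q-1}} .
\end{equation}
So $V_t(X_t)=\theta\dot N_t-\theta L^{q-1}N_t^{1-q}$, and we use $N_t\geq T^{1/q}$.
\item The numerator of $V_t(y)$ is nonnegative and its denominator increases. For $y\neq X_t$ the numerator is locally constant, so $\dot V_t(y)\leq0$. At the current site, (\ref{Ndot}) and $m_t\geq L$ give
\[\dot V_t(X_t)\leq\theta(q-1)\frac{m_t(X_t)^{q-2}}{N_t^{q-1}}=\frac{\theta(q-1)}{m_t(X_t)}\,\dot N_t\leq\frac{\theta(q-1)}L\,\dot N_t .\qedhere\]
\end{enumerate}
\end{proof}

\subsection{Proof of Theorem \ref{upper}}

\begin{proof}
In Step 2 we choose
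$$\delta=\frac{\kappa-\gamma}2,\qquad\theta=\gamma+\delta=\kappa-\delta,\qquad L=\frac{\theta(q-1)}{\delta^2}.$$
Write $u_t=u_{V_t}$ and
$$w_t(x)=u_t(x)\exp\pare{\gamma N_t-ct}.$$
The process $w$ is adapted. By Lemma \ref{gauge}(1), $u$ and $w$ are bounded by deterministic constants. By Lemma \ref{gauge}(3), in which the sum runs over the visited sites only, $u_t(x)$ is Lipschitz in $t$, and so is $w_t(x)$. The same identity shows that, between jumps,
$$\dot u_t(x)=\sum_yG_{V_t}(x,y)\,\dot V_t(y)\,u_t(y).$$
Take $x=X_t$. By Lemma \ref{potential}(3), the terms with $y\neq X_t$ are nonpositive. In the remaining term we use $0\leq G_{V_t}(X_t,X_t)\leq1/\delta$, and we obtain
$$\frac{\dot u_t(X_t)}{u_t(X_t)}\leq\frac1\delta\cdot\frac{\theta(q-1)}L\,\dot N_t=\delta\dot N_t .$$
Together with Lemma \ref{gauge}(2) and Lemma \ref{potential}(2), this yields
$$\frac{\dot w_t(X_t)+Aw_t(X_t)}{w_t(X_t)}=\frac{\dot u_t(X_t)}{u_t(X_t)}+\gamma\dot N_t-c-V_t(X_t)\leq(\delta+\gamma-\theta)\dot N_t=0 .$$
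Lemma \ref{dynkin} therefore applies. Since $u_T\geq1$, $N_T\geq\nor{l_T}_q$ and $u_0=1$,
$$e^{-cT}E\cro{e^{\gamma\nor{l_T}_q}}\leq E[w_T(X_T)]\leq w_0(0)=e^{\gamma T^{1/q}} .$$
As $cT=\theta L^{q-1}T^{1/q}$, the theorem holds with $C=\gamma+\theta L^{q-1}$.
\end{proof}

\section{Lower bound}\label{seclower}

Here the argument is the usual change of measure.

\begin{theo}\label{lower}
Under Assumption 1, if $1\ll b_T\ll T$, then
$$\liminf_{T\to\infty}\frac1{b_T}\log P\cro{I_T\geq b_T^q}\geq-\kappa .$$
\end{theo}

\begin{proof}
Let $f\geq0$ have finite support $S$ and satisfy $\nor{f}_2=1$. Translating $f$ changes neither $\EE(f)$ nor $\nor{f}_{2q}$, so we may suppose that $0\in S$. Let $Q$ be the law of the Markov chain on $S$ which starts at $0$ and jumps from $x$ to $y\neq x$ at rate $\mu(y-x)f(y)/f(x)$. This chain is irreducible by Assumption 1, and reversible with respect to the probability $f^2$.

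Compare the densities of the jump times and positions under $P$ and $Q$. The ratios $f(y)/f(x)$ telescope along the path, and the total jump rate at $x$ is larger under $Q$ by the signed amount $Af(x)/f(x)$. Hence, for paths which stay in $S$ up to time $t$,
$$\frac{dP}{dQ}=\frac{f(0)}{f(X_t)}\,e^{H_t}\geq f(0)\,e^{H_t},\qquad\text{where}\quad H_t=\sum_{x\in S}l_t(x)\frac{Af(x)}{f(x)} .$$
By the ergodic theorem, $l_t/t\to f^2$ almost surely under $Q$. As $S$ is finite, it follows that $\nor{l_t}_q/t\to\nor{f}_{2q}^2$ and $H_t/t\to-\EE(f)$. So, given $0<r<\nor{f}_{2q}^2$ and $\epsilon>0$, the event
$$\acc{\nor{l_t}_q\geq rt,\ H_t\geq-(\EE(f)+\epsilon)t}$$
has $Q$-probability at least $1/2$ for large $t$. For such $t$,
$$P\cro{\nor{l_t}_q\geq rt}\geq\frac{f(0)}2\,e^{-(\EE(f)+\epsilon)t}.$$
Take $t=b_T/r$. For large $T$ we have $t\leq T$, and thus $I_T\geq\nor{l_t}_q^q$. Therefore
$$\liminf_{T\to\infty}\frac1{b_T}\log P\cro{I_T\geq b_T^q}\geq-\frac{\EE(f)+\epsilon}r .$$
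We conclude by letting $\epsilon\downarrow0$ and $r\uparrow\nor{f}_{2q}^2$, and optimizing over $f$.
\end{proof}

\section{Proof of Proposition \ref{constants} and Theorem \ref{main}}\label{end}

Proposition \ref{constants} is the conjunction of the next two statements. The first is the only place where the relation between $q$, $d$ and $\alpha$ is used.

\begin{prop}\label{positive}
Under Assumption 1, if $q(d-\alpha)\geq d$, then $0<\kappa\leq1$.
\end{prop}

\begin{proof}
First, $\kappa\leq\EE(\delta_0)=1-\mu(0)\leq1$. For the other bound, let $f\in\ell^2$ satisfy $\nor{f}_{2q}=1$, so that $|f|\leq1$. Below, $c_3$ and $c_4$ are positive constants depending only on $c_1,d,\alpha$ and $q$.

Fix $x$ with $f(x)\neq0$ and put $n=(2/|f(x)|)^{2q}\geq1$. At most $n$ sites $y$ satisfy $|f(y)|>|f(x)|/2$. The cube centered at $x$ with half-side $\lceil n^{1/d}\rceil$ contains at least $2n$ sites. Hence at least $n$ sites $y$ of this cube satisfy $|f(y)|\leq|f(x)|/2$. For each of them $0<|y-x|\leq2\sqrt d\,n^{1/d}$, so that $\mu(y-x)\geq c_3n^{-1-\alpha/d}$. Thus
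$$\sum_y\mu(y-x)(f(y)-f(x))^2\geq c_3n^{-\alpha/d}\,\frac{f(x)^2}4=c_4|f(x)|^{2+2q\alpha/d}\geq c_4|f(x)|^{2q},$$
because $q(d-\alpha)\geq d$ means that $2+2q\alpha/d\leq2q$. Summing over $x$ gives $2\EE(f)\geq c_4$, and so $\kappa\geq c_4/2$.
\end{proof}

\begin{prop}\label{duality}
If $\kappa>0$, then $\rho=1/\kappa$.
\end{prop}

\begin{proof}
Lemma \ref{green} and H\"older's inequality give $\rho\leq1/\kappa$. Conversely, let $f\geq0$ be finitely supported with $\nor{f}_{2q}=1$, and let $g=f^{2q-1}$. Then $\nor{g}_{(2q)'}=1$ and $\bra{f,g}=1$. We apply the Cauchy--Schwarz inequality for the positive form $\bra{\cdot,(\lambda-A)\,\cdot}$ to $f$ and $R_\lambda g$:
$$1=\bra{f,g}^2\leq\bra{f,(\lambda-A)f}\,\bra{g,R_\lambda g}\leq\pare{\lambda\nor{f}_2^2+\EE(f)}\rho .$$
Letting $\lambda\downarrow0$ and taking the infimum over $f$, we get $1\leq\kappa\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
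By Proposition \ref{positive}, $\kappa>0$. For $0<\gamma<\kappa$, Theorem \ref{upper} and Markov's inequality give
$$P\cro{I_T\geq b_T^q}\leq\exp\pare{-\gamma b_T+CT^{1/q}}.$$
Since $b_T\gg T^{1/q}$, letting $T\to\infty$ and then $\gamma\uparrow\kappa$ yields
$$\limsup_{T\to\infty}\frac1{b_T}\log P\cro{I_T\geq b_T^q}\leq-\kappa .$$
Theorem \ref{lower} is the matching lower bound, and $\kappa=1/\rho$ by Proposition \ref{duality}.
\end{proof}

\paragraph{Remark.}
Laurent \cite{Laurent} asks whether the pointwise lower bound on $\mu$ can be dispensed with. The conclusion of Theorem \ref{main} in fact holds for every symmetric $\mu$ and every $q>1$ such that $\kappa(q)>0$.

Indeed, outside Proposition \ref{positive}, the bounds of Assumption 1 served only to make the chain of Section \ref{seclower} irreducible. In general, write $f=\sum_if_i$ according to the communicating classes of this chain. Then $\EE(f)=\sum_i\EE(f_i)$ and $\nor{f}_{2q}^2\leq\sum_i\nor{f_i}_{2q}^2$. So some $f_i$ has a ratio $\EE(f_i)/\nor{f_i}_{2q}^2$ no larger than that of $f$, and we use $f_i/\nor{f_i}_2$ instead of $f$.

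For the simple random walk with $q(d-2)\geq d$, the condition $\kappa(q)>0$ is the classical Sobolev inequality on $\Z^d$. Thus the argument also covers the large deviations for the SILT proved in \cite{Castell}.

\end{document}
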